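\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\oc}{\hat{\mathbb C}}
\newcommand{\DD}{\mathbb D}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\h}{\mathrm h}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Rational Semigroups with Recurrent Critical Points]{The Dynamics and Geometry of Rational Semigroups with Recurrent Critical Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the skew product of a finitely generated semigroup of rational maps of degree at least two, with no restriction on critical orbits. Without any separation hypothesis, we prove that the Topological Collet--Eckmann condition, exponential shrinking of components, uniform positivity of Lyapunov exponents, and uniform repulsion at repelling fixed points are equivalent.

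Under the plain Open Set Condition alone, we prove that the geometric pressure is real-analytic up to a freezing point and linear after it. Below that point there is a unique expanding equilibrium state. It mixes exponentially, obeys the central limit theorem and the law of the iterated logarithm, and computes the dimension spectrum of Lyapunov exponents. The pressure vanishes before the freezing point exactly for Topological Collet--Eckmann semigroups, and for these Bowen's formula holds. This solves the first open problem of Atnip, Sumi and Urba\'nski and, for the results just listed, their second.
\end{abstract}
\maketitle

\section{Introduction}

A finitely generated \textbf{rational semigroup} $G=\langle f_1,\dots,f_u\rangle$ consists of all compositions $f_w=f_{w_n}\circ\dots\circ f_{w_1}$ of given non-constant rational maps of the sphere $\oc$. Its \textbf{Fatou set} $F(G)$ is the largest open set on which $G$ is normal, and its \textbf{Julia set} is $J(G)=\oc\setminus F(G)$. The subject goes back to Hinkkanen and Martin \cite{HM} and to Zhou and Ren \cite{ZR}. The identity $J(G)=\bigcup_if_i^{-1}(J(G))$ ties it both to the iteration of one map and to conformal iterated function systems.

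Its ergodic theory is that of the \textbf{skew product}
$$
\tilde f:\Sigma_u\times\oc\to\Sigma_u\times\oc,\qquad \tilde f(\omega,z)=(\sigma\omega,f_{\omega_1}(z)),
$$
where $\sigma$ is the shift on $\Sigma_u=\{1,\dots,u\}^{\mathbb N}$. Let $X=J(\tilde f)$ be the closure of the set of $(\omega,z)$ for which $(f_{\omega|_n})_n$ is not normal near $z$. Let $T=\tilde f|_X$, and let $p_2$ be the projection to $\oc$. For $x=(\omega,z)$ and an invariant probability measure $\nu$, put
$$
z_n=f_{\omega|_n}(z),\qquad D_n(x)=|f_{\omega|_n}'(z)|,\qquad \chi_\nu=\int\log D_1\,d\nu .
$$
Distances, areas and derivatives are spherical. The \textbf{Open Set Condition} asks for a non-empty open set $U\subset\oc$ such that the sets $f_i^{-1}(U)$ are pairwise disjoint and contained in $U$.

Sumi \cite{S3} treated expanding semigroups. The strongest results we know that allow critical points in $X$ are the following.

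\begin{thm}[Sumi--Urba\'nski \cite{SU}, Atnip--Sumi--Urba\'nski \cite{ASU}]\label{old}
Let $G$ be finely non-recurrent in the sense of \cite{ASU}. In particular, $G$ is semi-hyperbolic and no critical point of $T$ lies in the postcritical set. Suppose that $G$ satisfies the Nice Open Set Condition, which adds a uniform lower bound on the density of $U$. Then $\HD(J(G))$ is the zero $h$ of the pressure of $-t\log D_1$. On a neighborhood of $[0,h]$ in $[0,\infty)$ the pressure is real-analytic, and the equilibrium states are unique and exponentially mixing.
\end{thm}

The first two open problems of \cite{ASU} concern recurrent critical points. They ask under which hypotheses the Topological Collet--Eckmann condition for semigroups is equivalent to exponential shrinking, and which results of \cite{ASU} survive in these classes. We consider four conditions.

\begin{itemize}
\item[(ESP)] There are $R,C,\alpha>0$ such that for all $y\in J(G)$ and all words $w$, every component of $f_w^{-1}(B(y,R))$ has diameter at most $Ce^{-\alpha|w|}$.
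\item[(TCE)] There are $R>0$ and integers $N,Q\ge1$ such that for all $x\in X$ and $n\ge 1$, at least $\lfloor n/Q\rfloor$ of the integers $k\in[1,n]$ are \textbf{$N$-times} of $x$. This means that $f_{\omega|_k}$ has degree at most $N$ on the component of $f_{\omega|_k}^{-1}(B(z_k,R))$ containing $z$.
\item[(LE)] There is $\alpha>0$ with $\chi_\nu\ge\alpha$ for every $T$-invariant probability measure $\nu$.
\item[(UHP)] There is $\alpha>0$ such that $|f_w'(z)|\ge e^{\alpha|w|}$ whenever $z$ is a repelling fixed point of $f_w$.
\end{itemize}

\noindent\textbf{Standing Assumption.} Either all $f_i$ have degree at least two, or $\deg f_1\ge2$ and (ESP) holds.

\smallskip
The second alternative is there to admit the M\"obius generators allowed in \cite{ASU}, whose semigroups satisfy (ESP) by \cite{S2}. Our answer to the first problem is that no further hypothesis is needed.

\begin{thm}\label{A}
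The conditions {\rm (ESP)}, {\rm (TCE)}, {\rm (LE)} and {\rm (UHP)} are equivalent.
\end{thm}

For the second problem we need a pressure that makes sense when the postcritical set contains $J(G)$. Let $r_n(x)$ be the largest $\rho\le r_*$ such that $f_{\omega|_n}$ has a holomorphic inverse branch on $B(z_n,\rho)$ sending $z_n$ to $z$, with $r_n(x)=0$ if $D_n(x)=0$. The small constant $r_*$ is fixed in Section~\ref{prelim}. For $t\ge0$ put
\begin{gather*}
Z_n(t,\delta)=\sup_{y\in X}\sum_{x\in T^{-n}y,\ r_n(x)\ge\delta}D_n(x)^{-t},\qquad
P(t)=\sup_{\delta>0}\limsup_{n\to\infty}\frac1n\log Z_n(t,\delta),\\
\chi_*=\inf_{\delta>0}\liminf_{n\to\infty}\frac1n\log\inf_{r_n(x)\ge\delta}D_n(x),\qquad
t_+=\sup\{t:P(t)>-t\chi_*\}.
\end{gather*}
In the setting of \cite{ASU}, $P$ is the pressure used there. We call $t_+\le\infty$ the \textbf{freezing point}. A probability measure $m$ on $X$ is \textbf{$t$-conformal} if $m(TA)=e^{P(t)}\int_AD_1^t\,dm$ for every Borel set $A$ on which $T$ is injective.

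It turns out that the thermodynamic formalism requires none of the four conditions.

\begin{thm}\label{B}
Assume the Open Set Condition. Then $P$ has a first zero $h$, and $0<h\le\min\{2,t_+\}$. The function $P$ is real-analytic on $[0,t_+)$ and equals $-t\chi_*$ for $t\ge t_+$. For every $t\in[0,t_+)$ the following hold.
\begin{itemize}
\item[(a)] There is a unique $t$-conformal measure $m_t$, and a unique invariant probability measure $\mu_t\ll m_t$. These measures are equivalent.
\item[(b)] Let $\psi$ be a real H\"older function or $\log D_1$. There are $C>0$ and $\theta<1$ such that, for all bounded Borel $\phi$,
$$
\Big|\int\phi\circ T^n\cdot\psi\,d\mu_t-\mu_t(\phi)\mu_t(\psi)\Big|\le C\theta^n\|\phi\|_\infty .
$$
Unless $\psi$ is cohomologous to a constant in $L^2(\mu_t)$, it satisfies the Central Limit Theorem and the Law of the Iterated Logarithm with positive variance.
\item[(c)] We have $\chi_{\mu_t}=-P'(t)>0$. Every ergodic $\nu$ with $\chi_\nu>0$ satisfies $\h_\nu(T)-t\chi_\nu\le P(t)$, with equality if and only if $\nu=\mu_t$.
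\end{itemize}
\end{thm}

Let $\cK(\chi)$ be the set of $x\in X$ with $\frac1n\log D_n(x)\to\chi$.

\begin{thm}\label{C}
Assume the Open Set Condition.
\begin{itemize}
\item[(a)] If $t\in[0,t_+)$ and $\chi=-P'(t)$, then
$$
\HD(p_2(\cK(\chi)))=\HD(\mu_t\circ p_2^{-1})=t+P(t)/\chi .
$$
\item[(b)] {\rm (TCE)} holds if and only if $h<t_+$, and if and only if $P$ is real-analytic at $h$. In that case Theorem~\ref{B}(c) holds for all invariant probability measures $\nu$, and the Hausdorff, packing and box dimensions of $J(G)$ all equal $h$.
\end{itemize}
\end{thm}

Thus the conclusions of Theorem~\ref{old} need neither non-recurrence nor the density hypothesis. Among semigroups with the Open Set Condition, they hold precisely for the Topological Collet--Eckmann ones. Two limitations should be noted. The purely dynamical part of \cite{ASU} assumes finiteness of the critical set of $T$ in place of separation, and we do not treat that variant. Nor do we treat the fiber Julia sets and gauge functions studied there.

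For one generator, Theorem~\ref{A} is due to Przytycki, Rivera-Letelier and Smirnov \cite{PRS}. The model for Theorem~\ref{B} is the work of Przytycki and Rivera-Letelier \cite{PRL1,PRL2} on maps that have small nice couples and expand away from critical points. For one map, see also Dobbs \cite{Do} on uniqueness and \cite{GPR} on the Lyapunov spectrum. Our concern is $u\ge2$, where two new obstacles arise. A point of $X$ may belong to the Fatou set of its own fiber, so pull-backs of bounded degree have no evident reason to shrink. Moreover, a critical point has up to $u^n$ images at time $n$, so the orbits that follow critical orbits could carry positive entropy.

In Section~\ref{records} we introduce record times, a nonlinear variant of Pliss's hyperbolic times (compare \cite{LPS}). Section~\ref{equiv} removes the first obstacle by a length--area argument and proves Theorem~\ref{A}. Section~\ref{count} removes the second obstacle. Its main estimate plays the role of the count of bad pull-backs in \cite{PRL1}.

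In Sections~\ref{conf}--\ref{var} we prove Theorem~\ref{B}. In place of nice families we use a randomized stopping time, a device familiar from Markov chains \cite{Nu}. We combine it with operator renewal theory \cite{Sa,Gz} and with the implicit function argument of \cite{StU}. Section~\ref{geom} proves Theorem~\ref{C}, and Section~\ref{examples} gives examples.

\section{Preliminaries on Inverse Branches and Pressure}\label{prelim}

Let $d=\max\deg f_i$, and let $M\ge3$ bound all $|f_i'|$. The distance on $X$ is the maximum of $2^{-|\omega\wedge\tau|}$ and the spherical distance. If $V\ni z_k$ is a domain, its \textbf{pull-back to time $j\le k$} is the component of $f_{\omega_{j+1}\dots\omega_k}^{-1}(V)$ containing $z_j$. Birkhoff sums are denoted by $S_n$. Positive constants $C,c$ may change from line to line.

\begin{prop}[{\cite[Proposition 3.2]{S1}, \cite[Proposition 2.1]{ASU}}]
We have $\tilde f^{-1}(X)=X$ and $p_2(X)=J(G)$. Repelling periodic points are dense in $X$. The map $T$ is topologically exact: each non-empty open $O\subset X$ has $T^nO=X$ for some $n$.
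\end{prop}

The cited result requires $\#J(G)\ge3$, which is clear, and that the set $E$ of points with finite backward $G$-orbit lie in $F(G)$. Points of $E$ are superattracting periodic points of $f_1$, so (ESP) keeps them out of $J(G)$. If all degrees are at least two, every $f_i$ permutes $E$ and is critical on it, so again $E\subset F(G)$.

\begin{lem}\label{koebe}
There are $r_*\in(0,1/2)$ and $K\ge1$ such that every inverse branch $g$ of any $f_w$ on $B(y,\rho)$, with $y\in J(G)$ and $\rho\le r_*$, satisfies:
\begin{itemize}
\item[(a)] $|g'(y)|\le K/\rho$;
\item[(b)] on $B(y,\rho/2)$ we have $K^{-1}\le|g'|/|g'(y)|\le K$, and $\log|g'|$ is $K/\rho$-Lipschitz;
\item[(c)] $g(B(y,(1-s)\rho))\subset B(g(y),Ks^{-2}\rho|g'(y)|)$ for $0<s<1$.
\end{itemize}
\end{lem}

\begin{proof}
The image of $g$ omits a set whose area is bounded below. This is clear for the empty word, and under (ESP) if $r_*$ is small. Otherwise $f_{w_1}$ has degree at least two and is injective on the image, so it maps the omitted set onto almost all of $\oc$.

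Rotate to $\infty$ an omitted point at a definite distance from $g(y)$. Koebe's one-quarter theorem and the area bound give (a). Koebe's distortion and growth theorems then give (b) and (c).
\end{proof}

In suitable local coordinates each $f_i$ is $\zeta\mapsto\zeta^q$. We take $r_*$ so small that each component of the preimage under a generator of a ball of radius $r_*$ lies in one of finitely many such charts. Then simply connected subdomains of such balls have simply connected preimage components.

We have $r_0=r_*$ and
\begin{equation}\label{rn}
r_{n-j}(T^jx)\ge r_n(x),\qquad D_n(x)\ge r_n(x)/K,\qquad r_1(x)\ge cD_1(x)^2 .
\end{equation}
The function $r_n$ is defined on all of $\Sigma_u\times\oc$, and near a non-critical point it is a $1$-Lipschitz function of $z_n$. Together with \eqref{rn}, this shows that $r_n$ is continuous on $X$. If $g$ is the branch in the definition of $r_n(x)$, we put $T_x^{-n}(\tau,\zeta)=(\omega|_n\tau,g(\zeta))$.

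We next use Przytycki's shrinking neighborhoods \cite{P}. For $\rho\le r_*/2$ let $\rho_n=\rho(1+\frac1{n+1})$.

\begin{lem}\label{first}
Suppose that $r_{n-1}(Tx)\ge\rho_{n-1}$ and $r_n(x)<\rho_n$. Then both $r_1(x)$ and the distance from $z_1$ to the critical values of $f_{\omega_1}$ are at most $2K\rho(n+1)^4/D_{n-1}(Tx)$.
\end{lem}

\begin{proof}
Since $\rho_n/\rho_{n-1}=1-(n+1)^{-2}$, Lemma~\ref{koebe}(c) places the pull-back of $B(z_n,\rho_n)$ to time $1$ in the ball of the stated radius about $z_1$. This pull-back is simply connected, yet it carries no branch of $f_{\omega_1}^{-1}$ sending $z_1$ to $z$.
\end{proof}

The following fact is due to Ledrappier \cite{Le} for one map.

\begin{lem}\label{pesin}
If $\nu$ is ergodic and $\chi_\nu>0$, there is $\delta'>0$ such that $\nu(r_n\ge\delta')\ge1/2$ for all $n$. Moreover, almost every $x$ has an increasing sequence of times $n_j$ with $r_{n_j}(x)\ge\delta'$ and $n_{j+1}/n_j\to1$.
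\end{lem}

\begin{proof}
For almost every backward orbit $(x_{-n})$ in the natural extension, Birkhoff's theorem shows that $(n+1)^4D_{n-1}(x_{-n+1})^{-1}D_1(x_{-n})^{-2}$ is bounded. For small $\rho$, Lemma~\ref{first} and \eqref{rn} then exclude a first $n$ with $r_n(x_{-n})<\rho_n$. So for some $\delta'$ the set of orbits with $\inf_nr_n(x_{-n})\ge\delta'$ has measure at least $1/2$. Apply invariance and Birkhoff's theorem to this set.
\end{proof}

Since $\deg f_1\ge2$, we can fix a disc $B_0$ and two inverse branches $H_1,H_2:B_0\to B_0$ of an iterate of $f_1$ with disjoint, relatively compact images. Let $z_*$ be the fixed point of $H_1$, let $\xi=(1^\infty,z_*)\in X$, and fix $\delta_0\le r_*$ with $B(z_*,\delta_0)\subset B_0$.

The compositions of $H_1$ and $H_2$ show that $P(0)>0$. Since $\delta/K\le D_n\le M^n$ when $r_n\ge\delta$, the function $P$ is Lipschitz and $0\le\chi_*\le\log M$. The function $P(t)+t\chi_*$ is convex with values in $[0,\log(ud)]$, hence non-increasing. It is therefore positive on $[0,t_+)$ and zero afterwards.

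In \cite{ASU} the pressure is defined by summing over all preimages of a point $y$ outside the postcritical set. All these preimages have $r_n$ bounded below. Conversely, $T^{-m}y$ is $\delta/4$-dense for some $m$, so Lemma~\ref{koebe} bounds $Z_n(t,\delta)$ by a constant times the sum over $T^{-n-m}y$. The two definitions thus agree.

\part{Non-Uniform Hyperbolicity of Rational Semigroups}

\section{Record Times}\label{records}

Fix $\e\in(0,1)$. Constants in this section may depend on $\e$. For $x=(\omega,z)$ and $s>0$ let
$$
\Psi_x(s)=s\max_{\overline B(z,s)}|f_{\omega_1}'|,\qquad \Phi_x=\Psi_x^{-1}.
$$
Then $f_{\omega_1}$ maps $B(z,\Phi_x(\rho))$ into $B(z_1,\rho)$. The function $\Phi_x$ is strictly increasing, and
\begin{equation}\label{phi}
\Phi_x(\lambda\rho)\le\lambda\Phi_x(\rho)\quad(\lambda\ge1),\qquad \rho/M\le\Phi_x(\rho)\le\rho/D_1(x).
\end{equation}
There is $C_0\ge\max\{d,3\}$ such that for $\rho\le r_*$ the pull-back of $B(z_1,\rho)$ to time $0$ lies in $B(z,C_0\Phi_x(\rho))$. Indeed, for $\zeta\mapsto\zeta^q$ both its diameter and $\Phi_x(\rho)$ are comparable to $\min\{\r\rho|\zeta|^{1-q},\rho^{1/q}\}$.

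Choose $\gamma>0$ with $\log(1/2\gamma)\ge\log M\log C_0/\e$. If a product of $k$ factors from $[0,M]$ is at least $c$, and $N$ of the factors are at most $2\gamma$, then
\begin{equation}\label{few}
C_0^N\le C(c)e^{\e k},\qquad\text{with }C(1)=1.
\end{equation}
Next choose $r\le r_*$ so small that the following hold.
\begin{itemize}
\item Each $|f_i'|$ varies by less than $\gamma$ on balls of radius $r$.
\item If $D_1(x)\ge\gamma$ and $\rho\le r$, then the pull-back of $B(z_1,\rho)$ to time $0$ lies in $B(z,e^\e\Phi_x(\rho))$.
\end{itemize}
Put $\Gamma(x)=C_0$ if $D_1(x)<\gamma$, and $\Gamma(x)=e^\e$ otherwise. Let $\Phi_x^+=\Gamma(x)\Phi_x$, and define the \textbf{sizes}
$$
s_0(x)=r,\qquad s_k(x)=\Phi_x^+\circ\Phi^+_{Tx}\circ\dots\circ\Phi^+_{T^{k-1}x}(r).
$$
By \eqref{phi}, $s_{k+1}\ge s_k/M$ and $s_k(x)D_k(x)\le r\prod_{j<k}\Gamma(T^jx)$. By \eqref{few},
\begin{equation}\label{sD}
D_n(x)\ge c\ \Longrightarrow\ s_{n-j}(T^jx)D_{n-j}(T^jx)\le C(c)e^{2\e n}\quad(0\le j\le n).
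\end{equation}

We call $k\ge0$ a \textbf{record time} of $x$ if $s_k(x)\le s_j(x)$ for all $j\le k$. By strict monotonicity, this means that $s_{k-j}(T^jx)\le r$ for all $j\le k$. If $j$ is a record time of $x$, then $k\ge j$ is one exactly when $k-j$ is a record time of $T^jx$. Furthermore,
\begin{equation}\label{next}
s_k\ge s_j/M\quad\text{if $j$ is the last record time strictly before $k$},
\end{equation}
because then $s_{k-1}\ge s_j$.

\begin{lem}\label{rec}
Let $k$ be a record time of $x$, let $w=\omega|_k$, and let $W$ be the pull-back of $B(z_k,r)$ to time $0$. Then $W$ is simply connected, $\deg(f_w|_W)\le e^{\e k}$, and
$$
B(z,e^{-2\e k}s_k)\subset W\subset B(z,s_k).
$$
Every $\zeta\in B(z_k,r/2)$ has a preimage $z'\in W$ with $|f_w'(z')|\le Ce^{4\e k}/s_k$.
\end{lem}

\begin{proof}
Put $\sigma_j=s_{k-j}(T^jx)\le r$. By backward induction, the pull-back to time $j$ is simply connected and lies in $B(z_j,\sigma_j)$. We always have $\sigma_{j+1}\le M\sigma_j$. At the $N$ times with $D_1(T^jx)<\gamma$ we have $\sigma_{j+1}\le2\gamma\sigma_j$. Since $\sigma_k\ge\sigma_0$, \eqref{few} gives $C_0^N\le e^{\e k}$.

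At the other times the pull-back contains no critical point, so the degree is at most $d^N\le e^{\e k}$. Also $\prod_{j<k}\Gamma(T^jx)\le e^{2\e k}$. By \eqref{phi}, $\Phi_x\circ\dots\circ\Phi_{T^{k-1}x}(r)\ge e^{-2\e k}s_k$, which gives the first inclusion.

Let $\varphi:\DD\to W$ be a Riemann map with $\varphi(0)=z$. Let $A:B(z_k,r)\to\DD$ be a M\"obius map with $A(\zeta)=0$. Then $b=A\circ f_w\circ\varphi$ is a Blaschke product of degree $q\le e^{\e k}$ with $|b(0)|\le1/2$. One of its zeros $a$ satisfies $|a|\le2^{-1/q}\le1-1/(2q)$. The Schwarz--Pick lemma gives $|b'(a)|\le2q$. Koebe's theorem gives
$$
|\varphi'(a)|\ge c|\varphi'(0)|/q\ge ce^{-2\e k}s_k/q .
$$
Take $z'=\varphi(a)$.
\end{proof}

The next lemma trades a record time for a branch that is univalent at a fixed scale.

\begin{lem}\label{trade}
If $k$ is a record time of $x$, there are $n\in[k,k+C\log(k+2)]$ and $x'\in T^{-n}\xi$ with
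$$
p_2(x')\in B(z,s_k(x)),\qquad r_n(x')\ge\delta_0,\qquad D_n(x')\le Ce^{5\e k}/s_k(x).
$$
\end{lem}

\begin{proof}
The limit set of $H_1,H_2$ is uncountable, so it contains a point that is not a critical value of any element of $G$. By exactness, this point has a preimage in every ball centered on $J(G)$. Composing the local inverse with a long word in $H_1,H_2$, and using compactness, we get an inverse branch $H_0:B_0\to B(z_k,r/2)$ of a word of bounded length.

The map $f_{\omega|_k}$ has at most $2dk$ critical values. Let $p$ be the least integer $p\ge0$ with $2^p>2dk$. For one of the $2^p$ maps $H=H_0\circ H_{i_1}\circ\dots\circ H_{i_p}$, the set $H(B_0)$ contains none of these values. Apply Lemma~\ref{rec} to $\zeta=H(z_*)$, and let $g$ be the branch of $f_{\omega|_k}^{-1}$ on $H(B_0)$ with $g(\zeta)=z'$. The branch $g\circ H$ defines the required $x'$.
\end{proof}

\section{Exponential Shrinking versus the Topological Collet--Eckmann Condition}\label{equiv}

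No separation is assumed in this section.

\begin{prop}\label{uhp}
{\rm (UHP)} implies {\rm (ESP)}. If $\alpha$ is the constant in {\rm (UHP)} and $\e<\alpha/10$, then $s_k\le Ce^{-\alpha k/2}$ at all record times, and $s_k(x)\to0$ for every repelling periodic point $x$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{closing}
x'\in T^{-n}\xi,\ r_n(x')\ge\delta_0\quad\Longrightarrow\quad D_n(x')\ge ce^{\alpha n}.
\end{equation}
Let $g$ be the corresponding branch on $B(z_*,\delta_0)$. By exactness there is a fixed $m$ such that $g(z_*)=f_v(b)$ for some word $v$ of length $m$ and some $b\in B(z_*,\delta_0/2)$. Choose $\eta$ so that all components of preimages of $\eta$-balls under words of length at most $m$ have diameter less than $\delta_0/4$. By Lemma~\ref{koebe} there is a fixed $j$ with $H_1^j(B_0)\subset B(z_*,\delta_0/2)$ and $g(H_1^j(B_0))\subset B(g(z_*),\eta)$.

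Let $B'$ be the component of $f_v^{-1}(g(H_1^j(B_0)))$ containing $b$. It is simply connected and relatively compact in $B_0$. A word of length at least $n$ maps it properly onto $B_0$, with derivative at most $CD_n(x')$. This map is univalent or polynomial-like, so it has a repelling cycle in $B'$. Now (UHP) gives \eqref{closing}.

Lemma~\ref{trade} and \eqref{closing} give the bound at record times. If $x$ is repelling periodic, then $s_k(x)\to0$ by \eqref{sD}, so $x$ has infinitely many record times. If $j<k$ are consecutive ones, then
$$
r/M\le s_{k-j}(T^jx)\le Ce^{-\alpha(k-j)/2}.
$$
Hence $k-j\le L$, with $L$ independent of $x$.

Choose $R$ so that all components of preimages of $R$-balls under words of length at most $L$ have diameter less than $r$. Let $V$ be a component of $f_w^{-1}(B(y,R))$, where $y\in J(G)$. The non-empty open set $X\cap([w]\times V)$ contains a repelling periodic point $x$, and $x$ has a record time $k\in[|w|-L,|w|]$. Then $f_{\omega|_k}(V)\subset B(z_k,r)$. By Lemma~\ref{rec}, $\diam V\le2s_k\le Ce^{-\alpha|w|/2}$.
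\end{proof}

The next proof follows the shadow argument of \cite{PR,PRS}. It uses a truncated form of an inequality from \cite{DPU}.

\begin{prop}
{\rm (ESP)} implies {\rm (TCE)}.
\end{prop}

\begin{proof}
Suppose that $A$ is connected and $f_w(A)\subset B(y,\rho)$, with $y\in J(G)$ and $\rho\le R$. Prolong $w$ by $\lfloor\log_M(R/\rho)\rfloor$ letters that keep $y$ in $J(G)$. Then (ESP) gives
\begin{equation}\label{holder}
\diam A\le C\rho^{\alpha/\log M}.
\end{equation}
Decreasing $R$, we may therefore assume that all pull-backs of $R$-balls centered on $J(G)$ have diameter less than $r_*$. They are then simply connected.

Fix $x$ and $n$, and put $m_j=\min\{n,\log^+(1/D_1(T^jx))\}$. Let $\sigma_0=RM^{-2n}$ and $\sigma_{j+1}=\Psi_{T^jx}(\sigma_j)$. For $j\le n$ we have $\sigma_j\le RM^{-n}$, so $\sigma_{j+1}\le Ce^{-m_j}\sigma_j$. Applying \eqref{holder} to $A=B(z,\sigma_0)$ and $\rho=\sigma_n$ gives $\sum_{j<n}m_j\le Cn$.

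Suppose that $j<k\le n$ and that the pull-back of $B(z_k,R)$ to time $j$ contains a critical point of $f_{\omega_{j+1}}$. Then $D_1(T^jx)\le Ce^{-\alpha(k-j)}$, so $k-j\le C(m_j+1)$. There are thus at most $C_1n$ such pairs $(j,k)$. At least half of the $k\in[1,n]$ occur in at most $2C_1$ pairs. They are $N$-times for any $N\ge d^{2C_1}$.
\end{proof}

For the remaining implication, suppose that (TCE) holds and that all degrees are at least two.

\begin{lem}\label{small}
After decreasing $R$, we may include in the definition of an $N$-time $k$ that all pull-backs of $B(z_k,R)$ to times $j\le k$ have diameter less than $r_*$. In particular they are simply connected.
\end{lem}

\begin{proof}
Let $f_w:\hat W\to B(y,R)$ be proper of degree at most $N$, and let $W\subset\hat W$ be a component of the preimage of $B(y,R')$. We show that $\diam W\to0$ uniformly as $R'\to0$. This is clear for the finitely many words with $|w|<N$.

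Otherwise $f_{w|_N}$ has degree greater than $N$, so it maps $\oc\setminus\hat W$ onto almost all of $\oc$. Hence $\oc\setminus\hat W$ has area bounded below. It has at most $N$ components, so one of them has diameter bounded below. Pulling back the cylindrical metric of the annulus $B(y,R)\setminus B(y,R')$ shows that the curves joining this component to $W$ have modulus at most $CN/\log(R/R')$. This forces $W$ to be small.
\end{proof}

\begin{lem}\label{noid}
No sequence in $G$ converges uniformly to the identity on a disc.
\end{lem}

\begin{proof}
Suppose that $g_n=f_{w_n}$ does. Pass to a subsequence such that, on each disc of a countable base, either $g_n$ converges uniformly to the identity or no subsequence does. Let $\Omega$ be the union of the discs of the first kind. By Vitali's theorem,
\begin{equation}\label{vitali}
\text{a disc meeting $\Omega$ on which a subsequence is normal lies in $\Omega$.}
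\end{equation}
In particular $\partial\Omega\subset J(G)$. We may assume that all $w_n$ begin with the same letter $i$. Then $f_i$ is injective on $\Omega$, so $\oc\setminus\Omega$ has positive area.

Consider the geodesic rays from a point of $\Omega$. For some $c>0$ and a set $\Theta$ of directions of positive measure, the ray in direction $\theta\in\Theta$ first meets $\partial\Omega$ at a point $y_\theta$ at distance between $c$ and $\pi-c$. For small $\rho<c/2$, let $I_\theta$ be the segment of this ray of length $\rho$ ending at $y_\theta$.

Let $v$ be the word $w_n$ repeated $2Q$ times, and let $m=|v|$. For $k\le m$ let $F_k=(\sum|g'|^2)^{1/2}$, the sum being over all local inverse branches of $f_{v_{k+1}\dots v_m}$. Then $\int F_k^2\,d\area=\area(\oc)$. By the Cauchy--Schwarz inequality,
$$
\int_\Theta L_n(\theta)\,d\theta\le C\sqrt\rho,\qquad\text{where } L_n(\theta)=\frac1m\sum_{k=1}^m\int_{I_\theta}F_k\,ds .
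$$
Fix $\rho$ small. By Fatou's lemma there is $\theta$ such that $I=I_\theta$ contains no critical value of any element of $G$, and $L_n(\theta)<R/(4Q)$ along a subsequence. Put $y=y_\theta$.

Since $f_v=g_n^{2Q}$ tends to the identity locally uniformly on $\Omega$, the segment $I$ has a lift $I_n$ under $f_v$ that tends to the identity on compact subsets of $I\setminus\{y\}$. Let $b_n$ be the endpoint of $I_n$ over $y$. As $y\in J(G)$, we have $(v\tau,b_n)\in X$ for some $\tau$. This point has at least $m/(2Q)$ $N$-times in $(|w_n|,m]$.

The curve $f_{v|_k}(I_n)$ has length at most $\int_IF_k\,ds$. This is at least $R/2$ for fewer than $m/(2Q)$ values of $k$. So there is an $N$-time $k>|w_n|$ at which the curve has length less than $R/2$.

Let $W'\subset W$ be the pull-backs to time $0$ of the balls of radii $R/2$ and $R$ about $f_{v|_k}(b_n)$. Then $I_n\subset W'$, so $\diam W'\ge\rho/2$ for large $n$. In Riemann coordinates $f_{v|_k}|_W$ is a Blaschke product of degree at most $N$. Each point of $W'$ is within pseudo-hyperbolic distance $2^{-1/N}$ of one of its zeros. Hence $W'$ has bounded hyperbolic diameter in $W$.

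By Koebe's theorem, $W$ contains the $2c'$-neighborhood of $W'$, with $c'>0$ independent of $n$. Since $\dist(y,I_n)\to0$, we get $B(y,c')\subset W$ for large $n$. But $\diam g_n(W)<r_*$ by Lemma~\ref{small}. Our subsequence is therefore normal on $B(y,c')$, and \eqref{vitali} contradicts $y\in\partial\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Clearly (LE) implies (UHP). It remains to deduce (LE) from (TCE). We claim that there are $C,\alpha,R>0$ such that, for all $x\in X$ and all large $n$,
\begin{equation}\label{exp}
f_{\omega|_k}(B(z,Ce^{-\alpha n}))\not\subset B(z_k,R)\quad\text{for some }k\le n.
\end{equation}
Under (ESP) this is immediate, so we may assume that all degrees are at least two.

For an $N$-time $k$, let $W_k$ be the pull-back of $B(z_k,R)$ to time $0$. We show that the number of $N$-times with $\dist(z,\partial W_k)\in[\rho,2\rho]$ is bounded independently of $x$ and $\rho$. In a chart with $z=0$, put $\psi_k(\zeta)=f_{\omega|_k}(\rho\zeta)$ for $|\zeta|<1/4$. This map is a composition of three maps:
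\begin{itemize}
\item a univalent map into $\DD$ fixing $0$, with derivative at $0$ comparable to $1$;
\item a Blaschke product of degree at most $N$ fixing $0$;
\item a M\"obius map of $\DD$ onto $B(z_k,R)$ sending $0$ to $z_k$.
\end{itemize}
So all the $\psi_k$ belong to one normal family without constant limits.

If the number in question were unbounded, we could find points $x$ and pairs $k<k'$ for which $\psi_k$ and $\psi_{k'}$ tend to the same non-constant limit. The maps $f_{\omega_{k+1}\dots\omega_{k'}}=\psi_{k'}\circ\psi_k^{-1}$ would then tend to the identity on a disc, contrary to Lemma~\ref{noid}. Thus one of the $\lfloor n/Q\rfloor$ $N$-times in $[1,n]$ has $\dist(z,\partial W_k)<Ce^{-\alpha n}$. This proves \eqref{exp}.

Suppose that an ergodic $\nu$ has $\chi_\nu<\alpha$. The continuous functions $\phi_\eta(x)=\log(\Psi_x(\eta)/\eta)$ decrease to $\log D_1$ as $\eta\to0$. Choose $\eta<R$ and $a\in(0,\alpha)$ with $\nu(\phi_\eta)<a$. Some $x$ then has $S_k\phi_\eta(x)\le ak+C'$ for all $k\ge0$. By induction, $f_{\omega|_k}$ maps $B(z,\eta e^{-C'-an})$ into $B(z_k,\eta)$ for all $k\le n$. For large $n$ this contradicts \eqref{exp}.
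\end{proof}

\part{Ergodic Theory of Rational Semigroups Satisfying the Open Set Condition}

\section{Orbits that Avoid the Large Scale Have Small Entropy}\label{count}

From now on the Open Set Condition is assumed. The sets $f_w^{-1}(U)$ with $|w|=n$ are pairwise disjoint. The open set $\oc\setminus\overline U$ is forward invariant, so $J(G)\subset\overline U$ by Montel's theorem. By compactness,
$$
\inf_{y\in J(G)}\area(U\cap B(y,\rho))>0\qquad\text{for every }\rho>0 .
$$
We have no control of this bound as $\rho\to0$. The proof of Proposition~\ref{key} is arranged so that the bound is used repeatedly only at a scale fixed before $\delta$.

\begin{lem}\label{ucount}
For each $\delta>0$ there is $C$ such that for all $n\ge0$, $y\in X$, $v\in\oc$ and $Q\ge1$,
$$
\#\{x\in T^{-n}y:\ r_n(x)\ge\delta,\ \dist(z,v)D_n(x)\le Q\}\le C(n+1)Q^2 .
$$
Moreover $P(2)\le0$, so $P$ has a first zero $h$, and $0<h\le\min\{2,t_+\}$.
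\end{lem}

\begin{proof}
The images of $U\cap B(p_2(y),\delta/2)$ under the branches with $r_n(x)\ge\delta$ are pairwise disjoint and have areas at least $cD_n(x)^{-2}$. Hence $Z_n(2,\delta)\le C$.

Among the points being counted, those with $D_n(x)\in[H,2H]$ have these images inside $B(v,(Q+K)/H)$, so there are at most $CQ^2$ of them. Only $C(n+1)$ dyadic values of $H$ occur. Finally, $h\le t_+$ because $\chi_*\ge0$.
\end{proof}

\begin{lem}\label{rcount}
Let $v\in\oc$, $\ell\ge0$ and $0<s\le\Delta$. Let $Y$ be the set of $x\in X$ for which $\ell$ is a record time, $\dist(z,v)\le\Delta$ and $s\le s_\ell(x)\le\Delta$. Then the number of words $\omega|_\ell$ with $x\in Y$ is at most $Ce^{9\e\ell}(\Delta/s)^2$, where $C=C(\e)$. The same bound holds for $\#(Y\cap T^{-\ell}y)$, for every $y\in X$.
\end{lem}

\begin{proof}
Let $w$ and $W$ be as in Lemma~\ref{rec}. The set $W\cap f_w^{-1}(U)$ lies in $B(v,2\Delta)$. Integrating the last estimate of that lemma over $\zeta\in U\cap B(z_\ell,r/2)$ shows that its area is at least $ce^{-8\e\ell}s^2$. Distinct words give disjoint sets. For fixed $y$, distinct pairs $(w,W)$ give disjoint sets, and each pair accounts for at most $e^{\e\ell}$ points.
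\end{proof}

Given $\delta>0$, call $k\ge1$ a \textbf{regular time} of $x$ if $r_k(x)\ge3\delta$ and $D_k(x)\ge6K$. Let $\kappa_n(x)$ be the last regular time strictly before $n$, or $0$ if there is none.

\begin{prop}\label{key}
For every $\e\in(0,1)$, all sufficiently small $\delta>0$ have the following property. For each $\delta'>0$ there is $C$ such that for all $n\ge1$, $\kappa\ge0$ and $y\in X$,
$$
\#\{x\in T^{-n}y:\ r_n(x)\ge\delta',\ \kappa_n(x)=\kappa\}\le CM^{4\kappa}e^{25\e n}.
$$
\end{prop}

\begin{proof}
Let $L$ be a large integer depending only on $\e$. By compactness, if $\delta<r/3$ is small enough, then
\begin{equation}\label{short}
\ell\le L,\ r_\ell(x)<3\delta\quad\Longrightarrow\quad D_\ell(x)\le M^{-L}.
\end{equation}
Put $s_*=\delta/(4K)$. By Lemma~\ref{rec} and Schwarz's lemma, a record time $k$ with $s_k\le s_*$ and $r_k\ge3\delta$ is regular.

Let $x$ be one of the points being counted. Note that $D_n(x)\ge\delta'/K$. Let $E$ be the set of record times $k\in(\kappa,n)$ with $s_k\le s_*$. It is a final segment of the record times before $n$, and $r_k(x)<3\delta$ for all $k\in E$. Let $k_1=\min(E\cup\{n\})$. By \eqref{next},
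\begin{equation}\label{k1}
s_{k_1}(x)\ge s_*M^{-\kappa-1}.
\end{equation}
If $E$ is empty, \eqref{sD} gives $D_n(x)\le CM^\kappa e^{2\e n}$, and Lemma~\ref{ucount} bounds the number of such $x$. So assume that $E\ne\emptyset$.

\smallskip\noindent\emph{Step 1: cutting the orbit.}
Say that $k\in E$ is \emph{blocked at $j<k$} if the pull-back of $B(z_k,3\delta)$ to time $j$ contains a critical point of $f_{\omega_{j+1}}$. Every $k\in E$ is blocked at some time.

Given $k_i\in E$, let $l_i\ge k_i$ be the last element of $E$ that is blocked at some time $j_i<k_i$. Let $c_i$ be a corresponding critical point. Let $k_{i+1}$ be the next element of $E$ after $l_i$. If there is none, put $N=i$ and $k_{N+1}=n$, and stop. For $i\ge2$ we have $k_{i-1}\le j_i<k_i$, because $l_i>l_{i-1}$. Put
$$
\ell_i=k_{i+1}-k_i,\qquad v_i=f_{\omega_{j_i+1}\dots\omega_{k_i}}(c_i),\qquad \Delta_i=s_{l_i-k_i}(T^{k_i}x).
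$$
The point $v_i$ lies in the pull-back of $B(z_{l_i},r)$ to time $k_i$. So Lemma~\ref{rec} and \eqref{next} give
\begin{equation}\label{stage}
\dist(z_{k_i},v_i)\le\Delta_i,\qquad s_{\ell_i}(T^{k_i}x)\ge\Delta_i/M .
\end{equation}
For $i<N$, moreover, $\ell_i$ is a record time of $T^{k_i}x$ and $s_{\ell_i}(T^{k_i}x)\le\Delta_i$.

\smallskip\noindent\emph{Step 2: there are few pieces.}
For $i<N$, the time $k_{i+1}$ is blocked, but not before $k_i$. Hence $r_{\ell_i}(T^{k_i}x)<3\delta$. If $N'$ of these $\ell_i$ are at most $L$, then \eqref{short} gives $\delta'/K\le M^{n-LN'}$. Therefore $N\le2n/L+C$.

Let $m_i\in[0,\ell_i]$ be the integer with $M^{-m_i-1}<\Delta_i/r\le M^{-m_i}$. Call $(k_i,j_i,m_i,c_i)_{i\le N}$ the \emph{type} of $x$. The sequences $(k_i)$ and $(j_i)$ increase strictly in $[0,n)$, and $\sum m_i\le n$. So the number of types is at most
$$
\sum_{N\le 2n/L+C}\binom{2n}{N}^3(2ud)^N\le Ce^{\e n}
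$$
if $L$ is large.

\smallskip\noindent\emph{Step 3: points of one type.}
We first choose the word $\omega|_{k_N}$, moving forward. By \eqref{k1} and Lemma~\ref{rcount} with $\Delta=\pi$, there are at most $CM^{2\kappa}e^{9\e k_1}$ choices of $\omega|_{k_1}$. The word $\omega|_{k_i}$ and the type determine $v_i$. So for $i<N$, \eqref{stage} and Lemma~\ref{rcount} leave at most $C_1e^{9\e\ell_i}$ choices of the next $\ell_i$ letters. Here $C_1$ depends on $\e$, but not on $L$ or $\delta$.

We now choose the points, moving backward. By \eqref{stage} and \eqref{sD},
$$
\dist(z_{k_N},v_N)\,D_{\ell_N}(T^{k_N}x)\le Ce^{2\e n}.
$$
Lemma~\ref{ucount} thus leaves at most $Cne^{4\e n}$ choices of $T^{k_N}x$. By the second part of Lemma~\ref{rcount}, each $T^{k_{i+1}}x$ leaves at most $C_1e^{9\e\ell_i}$ choices of $T^{k_i}x$, and $T^{k_1}x$ leaves at most $CM^{2\kappa}e^{9\e k_1}$ choices of $x$.

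Altogether there are at most $CnM^{4\kappa}C_1^{4n/L}e^{23\e n}$ points. Take $L$ so large that $C_1^{4/L}\le e^\e$.
\end{proof}

\section{The Renewal Operator and the Conformal Measures $m_t$}\label{conf}

\begin{lem}\label{target}
There are $\delta_1>0$, $k\ge1$, and points $\xi_1,\xi_2\in X$ fixed by $T^k$ and $T^{k+1}$ respectively, with the following property. For $i=1,2$, every non-empty open $O\subset X$ contains a point $x$ such that, for some $n$,
$$
T^nx=\xi_i,\qquad r_n(x)\ge\delta_1,\qquad D_n(x)>2K .
$$
These relations also hold for $x=\xi_i$ and all large multiples $n$ of $k+i-1$.
\end{lem}

\begin{proof}
The fixed points of $f_1^k$ equidistribute to a non-atomic measure with support $J(f_1)$ \cite{Ly}, and only finitely many cycles are non-repelling. So for large $k$ the set $B_0\setminus\{z_*\}$ contains repelling fixed points $\zeta_1$ of $f_1^k$ and $\zeta_2$ of $f_1^{k+1}$. Put $\xi_i=(1^\infty,\zeta_i)$. For small $\delta_1$ the last assertion holds, and $B_i=B(\zeta_i,\delta_1)\subset B_0\setminus\{z_*\}$.

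Let $T^mO=X$. The discs $H_1^j(B_i)$ shrink to $z_*$ without containing it. So for large $j$ they contain no critical value of a word of length $m$. Take $x\in O$ with $T^mx=(1^\infty,H_1^j(\zeta_i))$. The resulting branch on $B_i$ has arbitrarily small image as $j\to\infty$.
\end{proof}

Fix $t\in[0,t_+)$, and write $P=P(t)$ and $E_n=e^{-nP}D_n^{-t}$. Choose $\e$ with $(26+t)\e<P+t\chi_*$, and then $\delta<\delta_1$ as in Proposition~\ref{key}. The same $\e$ and $\delta$ serve for all nearby values of $t$.

By the definition of $\chi_*$, we have $D_n\ge c(\delta')e^{n(\chi_*-\e)}$ when $r_n\ge\delta'$. Hence there is $\theta<1$ such that, for each $\delta'>0$ and some $C=C(\delta')$,
\begin{equation}\label{tail}
\sup_{r_n(x)\ge\delta'}E_n(x)\le C\theta^n,\qquad
\sup_y\sum_{x\in T^{-n}y,\ r_n(x)\ge\delta'}M^{-4\kappa_n(x)}E_n(x)\le C\theta^n .
\end{equation}
Below, $\theta<1$ may increase from line to line, but it never depends on $\delta'$.

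\subsection{Randomized Stopping}

Let $\iota(s)=\min\{1,\max\{0,s-1\}\}$. Define continuous functions on $X$ by
$$
a_n=(1-M^{-4n})\,\iota\Big(\frac{r_n}{\delta}\Big)\iota\Big(\frac{D_n}{2K}\Big),\qquad q_n=\prod_{k=1}^n(1-a_k),\qquad b_n=q_{n-1}-q_n,
$$
with $q_0=1$. If an orbit still running at time $n$ is stopped with probability $a_n$, then $b_n$ is the law of the stopping time. We have $b_n>0$ exactly when $r_n>\delta$ and $D_n>2K$. Also $q_n,b_n\le q_{n-1}\le M^{-4\kappa_n}$.

Put $b_0^*=1$ and $b_n^*=\sum_{j=1}^nb_j\cdot b^*_{n-j}\circ T^j$. Induction from $1=q_n+\sum_{j\le n}b_j$ gives
\begin{equation}\label{last}
1=\sum_{k=0}^nb^*_{n-k}\cdot q_k\circ T^{n-k}.
\end{equation}
If $b_n(x)>0$, the corresponding branch contracts $B(z_n,\delta/2)$ by a factor $1/2$. Such branches can be composed, so $b_n^*(x)>0$ implies $r_n(x)\ge\delta/2$.

Let $\cL^n\phi(y)=\sum E_n(x)\phi(x)$, the sum being over $x\in T^{-n}y$ with $D_n(x)>0$. Define
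$$
R_n\phi=\cL^n(b_n\phi),\qquad U_n\phi=\cL^n(b_n^*\phi),\qquad \cR(\zeta)=\sum_{n\ge1}\zeta^nR_n,\qquad \cR=\cR(1).
$$
As power series, $\sum_n\zeta^nU_n=(I-\cR(\zeta))^{-1}$.

Fix $\beta\in(0,1]$ and a small $\eta>0$, and let
$$
V\phi(y)=\sup_{0<\dist(y,y')\le\eta}\frac{|\phi(y)-\phi(y')|}{\dist(y,y')^\beta}.
$$
Let $\cB$ be the space of $\beta$-H\"older functions with the norm $\|\phi\|=\|\phi\|_\infty+\|V\phi\|_\infty$. Call $\psi$ \textbf{admissible} if it is a real function in $\cB$ or $\pm\log D_1$.

\begin{lem}\label{op}
Let $\psi$ be admissible. For $\phi\in\cB$, $0\le k<n$ and complex $|s|\le1$,
\begin{gather*}
\|R_n(e^{sS_n\psi}\phi)\|\le C\theta^ne^{C|s|n}\|\phi\|,\qquad \|R_n(\psi\circ T^k\cdot\phi)\|\le C\theta^n\|\phi\|,\\
V(R_n\phi)\le2^{-\beta}R_n(V\phi)+C\theta^n\|\phi\|_\infty .
\end{gather*}
\end{lem}

\begin{proof}
Let $\dist(y,y')=\varrho\le\eta<\delta/4$. To each $x\in T^{-n}y$ with $r_n(x)\ge\delta/2$ attach $x'=T_x^{-n}y'$. This pairing is injective, and it covers all preimages of $y$ and of $y'$ at which $b_n>0$. By Lemma~\ref{koebe}, for $k\le n$ the numbers
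$$
\dist(T^kx,T^kx'),\qquad|\log D_k(x)-\log D_k(x')|,\qquad|r_k(x)-r_k(x')|
$$
are at most $C\varrho$. For the third, use the Lipschitz property of $r_k$ along the lift of the geodesic from $p_2(y)$ to $p_2(y')$.

Hence $|a_k(x)-a_k(x')|\le C\varrho$. If $\eta$ is small, then $a_k(x')=a_k(x)=1-M^{-4k}$ at every regular time $k$ of $x$. Therefore
$$
b_n(x')\le M^{-4\kappa_n(x)},\qquad |b_n(x)-b_n(x')|\le CnM^{-4\kappa_n(x)}\varrho .
$$
Since $\delta/(2K)\le D_n(x)\le M^n$, both $|\psi(T^kx)|$ and $|S_n\psi(x)|$ are at most $Cn$. Also $|\psi(T^kx)-\psi(T^kx')|\le C\varrho^\beta$. Summing by means of \eqref{tail} gives the first two bounds.

For the third, write $w=b_nE_n$ and
$$
R_n\phi(y)-R_n\phi(y')=\sum w(x)(\phi(x)-\phi(x'))+\sum(w(x)-w(x'))\phi(x').
$$
It remains to note that $\dist(x,x')\le\varrho/2$ whenever $w(x)>0$.
\end{proof}

\subsection{Conformal Measures}

By exactness, every $t$-conformal measure $m$ has full support. It also satisfies
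\begin{equation}\label{dual}
\int\phi\cdot\cL^nF\,dm=\int_{\{D_n>0\}}\phi\circ T^n\cdot F\,dm .
\end{equation}
We construct one by the Patterson--Sullivan method.

\begin{prop}\label{PS}
There is a $t$-conformal measure $m$ with $m(q_n)\le C\theta^n$. Consequently $\sum_nb_n=1$ and $D_n>0$ almost everywhere, and $m(\cR\phi)=m(\phi)$.
\end{prop}

\begin{proof}
We first claim that $\sum_n\|U_n1\|_\infty=\infty$. If not, then $\|\cR^k1\|_\infty\le\sum_{n\ge k}\|U_n1\|_\infty<1$ for some $k$. By continuity, $\|\cR(\zeta)^k1\|_\infty<1$ for some $\zeta>1$. By positivity, $\|U_n1\|_\infty\le C\zeta^{-n}$. Inserting \eqref{last} in the definition of $Z_n$ and using \eqref{rn} and \eqref{tail}, we get
$$
e^{-nP}Z_n(t,\delta')\le C(\delta')\sum_{k\le n}\zeta^{-(n-k)}\theta^k
$$
for every $\delta'$. This contradicts the definition of $P$.

Now $\|U_n1\|_\infty\le e^{-nP}Z_n(t,\delta/2)$. Applying Lemma~\ref{koebe} at the points of a finite net, we find $y_0\in X$ such that
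$$
\sum_n\ \sum_{x\in T^{-n}y_0,\ r_n(x)\ge\delta/4}E_n(x)=\infty .
$$
Take $\rho=\delta/8$ in Lemma~\ref{first}, and put
$$
\cT_n=\{x\in T^{-n}y_0:\ r_k(T^{n-k}x)\ge\rho_k\text{ for all }k\le n\}.
$$
For $0<\zeta<1$, let $m_\zeta$ give mass $\zeta^nE_n(x)$ to each $x\in\cT_n$, summed over $n\ge0$. This measure is finite, and its total mass tends to infinity as $\zeta\to1$. Let $m$ be a weak limit of its normalizations as $\zeta\to 1$.

For $\phi\in C(X)$ let $\phi_*(y)=\sum_{x\in T^{-1}y}\phi(x)$, counted with multiplicity. This function is continuous. Up to a bounded term coming from $y_0$, the difference $\zeta e^{-P}m_\zeta(\phi_*)-m_\zeta(\phi D_1^t)$ is at most a constant times
$$
\sum_n\ \sum_{x\in T^{-1}\cT_{n-1}\setminus\cT_n}E_{n-1}(Tx)
$$
in absolute value. By Lemmas~\ref{first} and~\ref{ucount}, the inner sum has at most $Cn^9$ terms. So the series converges, by \eqref{tail}. In the limit,
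\begin{equation}\label{eigen}
m(\phi_*)=e^Pm(\phi D_1^t).
\end{equation}
This extends to bounded Borel $\phi$.

On $\cT_l$ with $l>n$, write $q_n=q_l+\sum_{n<j\le l}b_j$. Since $T^j\cT_l\subset\cT_{l-j}$, \eqref{tail} gives
$$
m_\zeta(q_n)\le C(n)+\sum_{j>n}m_\zeta(R_j1).
$$
Normalizing and passing to the limit, we get $m(q_n)\le C\theta^n$. On $\{D_k=0\}$ we have $\lim q_n=q_{k-1}>0$, so this set is null. By \eqref{eigen}, the image of the critical set is null as well, and $m$ is $t$-conformal. The last assertion follows from \eqref{dual}.
\end{proof}

\begin{prop}\label{spec}
The number $1$ is an isolated, algebraically simple eigenvalue of $\cR$ on $\cB$. It has an eigenfunction $\phi_0\ge0$ with $m(\phi_0)=1$. The operator $I-\cR(\zeta)$ is invertible if $|\zeta|\le1$ and $\zeta\ne1$. With $\tau=\sum_nn\,m(b_n\phi_0)$,
\begin{equation}\label{renew}
\|U_n\phi-\tau^{-1}m(\phi)\phi_0\|\le C\theta^n\|\phi\| .
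\end{equation}
Finally, $m$ is the only $t$-conformal measure.
\end{prop}

\begin{proof}
For $|\zeta|\le1$, iterating Lemma~\ref{op} gives
$$
\|\cR(\zeta)^k\phi\|\le2^{-\beta k}\|\cR^k1\|_\infty\|\phi\|+C_k\|\phi\|_\infty .
$$
The inclusion $\cB\subset C(X)$ is compact. So by Hennion's theorem \cite{He}, the essential spectral radius of $\cR(\zeta)$ is at most $2^{-\beta}\lambda_0$, where $\lambda_0=\lim\|\cR^k1\|_\infty^{1/k}\ge1$. The spectral radius of $\cR$ is at least $\lambda_0$, so $\cR$ has an eigenvalue of at least that modulus. As $\cR$ does not increase the $L^1(m)$ norm and $m$ has full support, $\lambda_0=1$. Since $m\circ\cR=m$, the number $1$ is an isolated eigenvalue of finite multiplicity.

Suppose that $\cR(\zeta)\phi=\phi\ne0$ with $|\zeta|\le1$. Then $|\phi|\le|\zeta|\cR|\phi|$. Integration gives $|\zeta|=1$ and $|\phi|=\cR|\phi|$ everywhere. By Lemma~\ref{target}, $\phi(\xi_i)\neq0$.

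All non-zero terms of the sum $\cR(\zeta)\phi(\xi_i)$ must have the argument of $\phi(\xi_i)$. The terms with $x=\xi_i$ give $\zeta^k=\zeta^{k+1}=1$, so $\zeta=1$. Evaluation at $\xi_1$ is injective on the eigenspace, which is therefore spanned by $\phi_0=|\phi|/m(|\phi|)$. There is no Jordan block, since $m$ vanishes on the range of $\cR-I$.

The perturbed eigenvalue of $\cR(\zeta)$ has derivative $m(\cR'(1)\phi_0)=\tau$ at $\zeta=1$. Hence $(I-\cR(\zeta))^{-1}$ is meromorphic near the closed unit disc, with the single polar part $\phi\mapsto m(\phi)\phi_0/(\tau(1-\zeta))$. This gives \eqref{renew}.

Let $m'$ be $t$-conformal. For $\phi\ge0$, \eqref{dual} gives $m'(U_n\phi)\le m'(\phi)$. By \eqref{renew}, $m'\ge cm$ for some $c>0$. Take $c$ maximal. If $c<1$, the same argument applied to $(m'-cm)/(1-c)$ contradicts maximality.
\end{proof}

\section{The Invariant Measures $\mu_t$; Decay of Correlations and Limit Theorems}

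Define the probability measure
$$
\mu=\frac1\tau\sum_{k\ge0}T^k_*(q_k\phi_0\,m).
$$
It is invariant, because $\tau(T_*\mu-\mu)=(\cR\phi_0-\phi_0)m=0$. By \eqref{dual}, $\mu\ll m$.

Conversely, let $O=\{\phi_0>0\}$ and choose $k$ with $T^kO=X$. If $\mu(A)=0$, then $m(O\cap T^{-k}A)=0$, so $m(A)=0$ by conformality. Thus $\mu$ and $m$ are equivalent.

Since $q_k=\sum_{n>k}b_n$ almost everywhere,
\begin{equation}\label{kac}
\mu(\psi)=\frac1\tau\sum_nm(b_n\phi_0\,S_n\psi).
\end{equation}
For admissible $\psi$ and $k<n$ we have $|\psi\circ T^k|\le Cn$ on $\{b_n>0\}$. So $\psi\in L^p(\mu)$ for all finite $p$. Also $\chi_\mu>0$, since $D_n>2K$ on $\{b_n>0\}$.

\begin{proof}[Proof of Theorem~\ref{B}(a) and (b)]
Let $|\phi|\le1$. For $A\in\cB$, formulas \eqref{last}, \eqref{dual} and \eqref{renew} give
\begin{equation}\label{mix}
\int\phi\circ T^n\cdot A\,dm=\sum_{k=0}^n\int\phi\circ T^k\cdot q_k\,U_{n-k}A\,dm=\mu(\phi)m(A)+O(\theta^n\|A\|).
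\end{equation}
For admissible $\psi$,
$$
\tau\int\phi\circ T^n\cdot\psi\,d\mu=\sum_{j\ge1}\sum_{k\ge0}\int\phi\circ T^{n+k}\cdot\psi\circ T^k\cdot b_{k+j}\phi_0\,dm .
$$
The terms with $j>n$ sum to $O(\theta^n)$. For $j\le n$ the inner sum equals $\int\phi\circ T^{n-j}\cdot A_j\,dm$, where
$$
A_j=\sum_{k\ge0}R_{k+j}(\psi\circ T^k\cdot\phi_0).
$$
Lemma~\ref{op} gives $\|A_j\|\le C\theta^j$, and \eqref{kac} gives $\sum_jm(A_j)=\tau\mu(\psi)$. Now \eqref{mix} yields the exponential decay in (b). In particular $\mu$ is ergodic, so it is the only invariant probability measure absolutely continuous with respect to $m$. This proves (a), with $m_t=m$ and $\mu_t=\mu$.

For the limit theorems we use Gordin's method \cite{Go}. Let $\mathcal P$ be the transfer operator of $(T,\mu)$, and let $\bar\psi=\psi-\mu(\psi)$. The functions $\mathcal P^n\bar\psi$ decay exponentially in $L^1$ and are bounded in $L^4$, so they decay exponentially in $L^2$. Put $v=\sum_{n\ge1}\mathcal P^n\bar\psi$. Then $\bar\psi=g+v\circ T-v$ with $g\in L^2$ and $\mathcal Pg=0$. If $\psi$ is not cohomologous to a constant, then $g\ne0$.

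The functions $g\circ T^n$ form a stationary ergodic sequence of square-integrable reverse martingale differences. Such a sequence satisfies the Central Limit Theorem and the Law of the Iterated Logarithm with variance $\|g\|_2^2$; see \cite{Go,CM}. Since $v\circ T^n=o(\sqrt n)$ almost everywhere, so does $\bar\psi\circ T^n$.
\end{proof}

\section{Real Analyticity of the Pressure; the Variational Principle}\label{var}

Let $\psi$ be admissible. By Lemma~\ref{op}, the operators
$$
\cR(\zeta,s)\phi=\sum_n\zeta^nR_n(e^{sS_n\psi}\phi)
$$
depend holomorphically on $(\zeta,s)$ near $\overline\DD\times\{0\}$. Near $(1,0)$ they have a simple eigenvalue $\lambda(\zeta,s)$ close to $1$, and no other spectrum close to $1$. At $(1,0)$ we have $\partial_\zeta\lambda=\tau$ and, by \eqref{kac}, $\partial_s\lambda=\tau\mu(\psi)$.

The Implicit Function Theorem and Proposition~\ref{spec} now give a real-analytic function $\Lambda_\psi$ near $0$ with
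$$
\Lambda_\psi(0)=0,\qquad\Lambda_\psi'(0)=\mu(\psi),
$$
and with the following property. For small real $s$ and $\zeta$ near $\overline\DD$, the operator $I-\cR(\zeta,s)$ fails to be invertible only at $\zeta=e^{-\Lambda_\psi(s)}$.

\begin{prop}
$P$ is real-analytic on $[0,t_+)$, and $P'(t)=-\chi_{\mu_t}$.
\end{prop}

\begin{proof}
Take $\psi=-\log D_1$, and let $t+s\ge0$ with $s$ small. Then $\cR(e^{P(t)-P(t+s)},s)$ is the operator $\cR$ for the parameter $t+s$, built with the same $\delta$. So it has the eigenvalue $1$. As $P$ is continuous, $P(t+s)=P(t)+\Lambda_\psi(s)$.
\end{proof}

\begin{lem}\label{LD}
If $\nu$ is ergodic, $\chi_\nu>0$, and $\psi\in\cB$ is real, then for all small real $s$,
$$
\h_\nu(T)-t\chi_\nu-P(t)+s\nu(\psi)\le\limsup_{n\to\infty}\frac1n\log\int e^{sS_n\psi}\,dm\le\Lambda_\psi(s).
$$
\end{lem}

\begin{proof}
The Taylor coefficients in $\zeta$ of $(I-\cR(\zeta,s))^{-1}1$ are $U_n(e^{sS_n\psi})$. Their norms are therefore at most $e^{n\Lambda_\psi(s)+o(n)}$. By \eqref{last},
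$$
\int e^{sS_n\psi}\,dm=\sum_{k\le n}\int q_ke^{sS_k\psi}\,U_{n-k}(e^{sS_{n-k}\psi})\,dm .
$$
Since $m(q_k)\le C\theta^k$, the second inequality follows for small $s$.

For the first inequality we use the Brin--Katok theorem \cite{BK}: for Bowen balls $B_n(x,\eta)$ and $\nu$-almost every $x$,
$$
\lim_{\eta\to0}\liminf_{n\to\infty}-\tfrac1n\log\nu(B_n(x,\eta))=\h_\nu(T).
$$
Fix $a>0$, take $\delta'$ from Lemma~\ref{pesin}, and let $\eta$ be small. For large $n$, the points $x$ with
\begin{gather*}
r_n(x)\ge\delta',\qquad D_n(x)\le e^{n(\chi_\nu+a)},\\
|S_n\psi(x)-n\nu(\psi)|\le an,\qquad\nu(B_n(x,\eta))\le e^{-n(\h_\nu(T)-a)}
\end{gather*}
form a set of $\nu$-measure at least $1/4$. A maximal $(n,\eta)$-separated subset of it has at least $\frac14e^{n(\h_\nu(T)-a)}$ points.

By Lemma~\ref{koebe} there is $\rho>0$, independent of $n$, such that for these points $T_x^{-n}(B(T^nx,\rho))\subset B_n(x,\eta/2)$. These sets are disjoint. On them $|S_n\psi-n\nu(\psi)|\le2an$, provided $\eta$ is small. By conformality and full support, each has $m$-measure at least $cE_n(x)$. Sum over them and let $a\to0$.
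\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(c)]
Lemma~\ref{LD} with $s=0$ gives $\h_\nu(T)-t\chi_\nu\le P(t)$. If $\nu\ne\mu$, choose $\psi$ with $\nu(\psi)>\mu(\psi)$. Then $\Lambda_\psi(s)<s\nu(\psi)$ for small $s>0$, so the inequality is strict.

It remains to bound $\h_\mu(T)$ from below. Let $\varrho=d\mu/dm$, and let $\mathcal A$ be a finite Borel partition of $X$ on whose atoms $T$ is injective. By \eqref{dual}, the conditional information of $\mathcal A$ given $Tx$ equals
$$
P(t)+t\log D_1+\log\varrho\circ T-\log\varrho .
$$
It is integrable, and its integral is at most $\h_\mu(T,\mathcal A)$. The coboundary in this expression is thus integrable, so it has mean zero by the ergodic and recurrence theorems. Hence $\h_\mu(T)\ge P(t)+t\chi_\mu$.

Together with Lemma~\ref{ucount} and the end of Section~\ref{prelim}, this completes the proof of Theorem~\ref{B}.
\end{proof}

\part{Geometry of Rational Semigroups Satisfying the Open Set Condition}

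\section{The Spectrum of Lyapunov Exponents and Bowen's Formula}\label{geom}

\begin{lem}\label{upper}
For all $\chi>0$ and $t\ge0$, if $\cK(\chi)\neq\emptyset$ then $\HD(p_2(\cK(\chi)))\le t+P(t)/\chi$.
\end{lem}

\begin{proof}
Let $\e<\chi/3$ and $x\in\cK(\chi)$. We claim that for large $k$,
$$
e^{-k(\chi+3\e)}\le s_k(x)\le e^{-k(\chi-3\e)}.
$$
The upper bound follows from \eqref{sD}. For the lower bound put $\sigma_0=e^{-k(\chi+3\e)}$ and $\sigma_{j+1}=\Psi_{T^jx}(\sigma_j)$. Then $\sigma_{j+1}\le\sigma_j(D_1(T^jx)+C\sigma_j)$. Since the exponent exists, $\min_{j<k}D_1(T^jx)\ge e^{-o(k)}$. Induction gives $\sigma_j\le\sigma_0e^{\e j}D_j(x)\le e^{-\e k}$ for $j\le k$. So $\sigma_k\le r$, and therefore $s_k\ge\sigma_0$.

In particular $x$ has infinitely many record times $k$. For each large one, Lemma~\ref{trade} places $z$ within $e^{-k(\chi-3\e)}$ of $p_2(x')$, where
$$
x'\in T^{-n}\xi,\qquad n=k+O(\log k),\qquad r_n(x')\ge\delta_0,\qquad D_n(x')\le e^{k(\chi+9\e)}.
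$$
By the definition of $P$, for large $k$ there are at most $\exp(k(P(t)+t\chi+(9t+1)\e))$ such points $x'$. These covers give the bound as $\e\to0$.
\end{proof}

\begin{lem}\label{lower}
Let $t\in[0,t_+)$ and $\chi=\chi_{\mu_t}$. If $\mu_t(Y)>0$, then $\HD(p_2(Y))\ge t+P(t)/\chi$.
\end{lem}

\begin{proof}
Fix $\e>0$. By Lemma~\ref{pesin} and the theorems of Birkhoff and Egorov, we may shrink $Y$, keeping $m_t(Y)>0$, so that the following holds for all small $\rho$. Each $x\in Y$ has a time $n$ with
$$
r_n(x)\ge\delta',\qquad\rho^{-1}\le D_n(x)\le\rho^{-1-\e},\qquad|n-\chi^{-1}\log(1/\rho)|\le\e\log(1/\rho).
$$
Cover $X$ by finitely many balls $B(y_i,\delta'/8)$. By Lemma~\ref{koebe}, each $x\in Y$ with $z\in B(v,\rho)$ lies in a set $T_{x'}^{-n}(B(y_i,\delta'/8))$, where
$$
x'\in T^{-n}y_i,\qquad r_n(x')\ge\delta'/2,\qquad D_n(x')\asymp D_n(x),\qquad p_2(x')\in B(v,C\rho).
$$
Lemma~\ref{ucount} with $Q=C\rho^{-\e}$ bounds the number of these sets by $C\rho^{-2\e}(\log\rho)^2$. Each has $m_t$-measure at most $Ce^{-nP(t)}\rho^t$. Thus, uniformly in $v$ and for small $\rho$,
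$$
m_t(Y\cap p_2^{-1}(B(v,\rho)))\le\rho^{\,t+P(t)/\chi-(3+|P(t)|)\e}.
$$
Apply the mass distribution principle and let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Since $\mu_t(\cK(\chi_{\mu_t}))=1$, part (a) follows from Lemmas~\ref{upper} and~\ref{lower}.

By Schwarz's lemma, (ESP) implies $\chi_*>0$. The exponent of any repelling cycle is at least $\chi_*$, so $\chi_*>0$ implies (UHP). By Theorem~\ref{A}, (TCE) is therefore equivalent to $\chi_*>0$.

If $\chi_*=0$, then $P$ is positive on $[0,h)$ and zero on $[h,\infty)$. So $t_+=h$, and $P$ is not analytic at $h$. If $\chi_*>0$, then $P(h)>-h\chi_*$. So $h<t_+$, and $P$ is analytic at $h$.

Assume (TCE). By (LE) and the ergodic decomposition, Theorem~\ref{B}(c) extends to all invariant measures. Part (a) with $t=h$ gives $\HD(J(G))\ge h$.

To bound the upper box dimension, take $\alpha$ and $\e$ as in Proposition~\ref{uhp}, and let $s$ be small. For a repelling periodic point $x$, let $k$ be the first time with $s_k(x)\le s$. It is a record time, and $s/M\le s_k\le Ce^{-\alpha k/2}$. By Lemma~\ref{trade}, $z$ is within $s$ of $p_2(x')$ for some $n$ and some $x'\in T^{-n}\xi$ with
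$$
r_n(x')\ge\delta_0,\qquad D_n(x')\le Cs^{-1-10\e/\alpha}.
$$
For $t>h$ we have $P(t)<0$, so $\sum_nZ_n(t,\delta_0)<\infty$. There are thus at most $Cs^{-t(1+10\e/\alpha)}$ such points $x'$. By the density of repelling periodic points, the closed $s$-balls about their projections cover $J(G)$. Let $\e\to0$ and $t\to h$.
\end{proof}

\section{Examples}\label{examples}

\begin{ex}\label{ex1}
Let $f_1$ be any polynomial of degree at least two, and let $U$ be a large disc with $f_1^{-1}(\overline U)\subset U$. Choose $b\in U\setminus f_1^{-1}(\overline U)$ and $c\in\mathbb C$, and put $f_2(z)=\lambda(z-b)^2+c$. For large $|\lambda|$, the set $f_2^{-1}(U)$ lies close to $b$, so the Open Set Condition holds. Theorems~\ref{B} and~\ref{C} apply to $\langle f_1,f_2\rangle$. The map $f_1$ may have a Cremer point or be infinitely renormalizable, and the critical value $c$ may lie in $J(f_1)$.
\end{ex}

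\begin{ex}
In Example~\ref{ex1}, take $c\notin\overline U$. Let $f_1$ be a Collet--Eckmann polynomial with connected Julia set and a recurrent critical point in $J(f_1)$. By \cite{PRS} and Koebe's theorem, $|(f_1^n)'(z)|\ge c'e^{\alpha n}$ whenever $f_1^n(z)$ is near $b$. Also $|f_2'|\ge c'|\lambda|^{1/2}$ on $f_2^{-1}(\overline U)$. Cutting periodic words into blocks $1^n2$ gives (UHP) for large $|\lambda|$. So $\langle f_1,f_2\rangle$ satisfies (TCE) and Bowen's formula, although it is not semi-hyperbolic.
\end{ex}

\begin{ex}
The Open Set Condition cannot simply be dropped from Theorem~\ref{B}. For $f_1=f_2=z^2+1/4$, the pressure is $\log2$ plus that of $f_1$. So $\chi_*=0$ and $t_+=\infty$. Yet by Theorem~\ref{C}(b) applied to $f_1$, the pressure is not analytic on $[0,\infty)$.
\end{ex}

\end{document}
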